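\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\no}{\varnothing}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A Deterministic $(5/3+\eps)$-Approximation for Correlation Clustering\\ on Complete $k$-partite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We design deterministic algorithms for correlation clustering with missing or weighted edges, based on the cluster LP. For every fixed $\eps>0$:
\begin{itemize}
\item On complete $k$-partite graphs, with $k$ arbitrary, we achieve the factor $5/3+\eps$. No analysis of the same form can go below $1.651$.
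\item On complete graphs whose edge weights form a pseudometric, we achieve the factor $12/7+\eps$. No analysis of the same form can go below $12/7$.
\end{itemize}
Chawla, Makarychev, Schramm and Yaroslavtsev (STOC'15) gave a $3$-approximation for complete $k$-partite graphs. The best factor proved so far for either problem, even on bipartite graphs, was $2+\eps$, by a randomized algorithm of Fan, Lee and Lee (2026). None of our proofs is computer assisted.
\end{abstract}

\tableofcontents

\section{Introduction}

In \emph{correlation clustering} we are given a graph whose edges are labeled ``$+$'' (similar) or ``$-$'' (dissimilar). A partition of the vertices violates a positive edge if it separates the endpoints, and violates a negative edge if it keeps them together. We seek a partition, with any number of clusters, that violates as few edges as possible.

The difficulty of the problem depends on which pairs carry a label. Bansal, Blum and Chawla~\cite{BBC04} introduced it for complete graphs and found a constant factor approximation. For general graphs the best factor known is $O(\log n)$~\cite{CGW05,DEFI06}, and every constant factor is Unique-Games hard~\cite{CKKRS06}. \emph{Complete $k$-partite graphs} lie in between. Here the vertices are divided into $k$ parts, and a pair is labeled exactly when its endpoints lie in different parts. Such instances arise when only objects of different kinds can be compared, such as users and products, or genes and conditions. The case $k=2$ is also called bicluster editing.

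Chawla, Makarychev, Schramm and Yaroslavtsev~\cite{CMSY15} rounded the standard metric LP within a factor of $2.06$ on complete graphs and $3$ on complete $k$-partite graphs. They showed that $3$ is the integrality gap of that LP already for $k=2$. Since then, the stronger \emph{cluster LP} of Cao, Cohen-Addad, Lee, Li, Newman and Vogl~\cite{CCL24} has brought the factor for complete graphs down to $1.3865+\eps$~\cite{GS26}. For complete $k$-partite graphs the record is a randomized $(2+\eps)$-approximation by Fan, Lee and Lee~\cite{FLL26}, which applies more generally to pseudometric weights. They remark that combining their algorithm with pivoting gives some factor below $2$, but they give no constant and no proof.

\subsection{Our Results}

Our main result improves the $k$-partite half of the main theorem of~\cite{CMSY15}, and also the later bound of~\cite{FLL26}.

\begin{theorem}\label{thm:main}
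For every $\eps>0$, Correlation Clustering on complete $k$-partite graphs has a deterministic $(5/3+\eps)$-approximation algorithm. Its running time is $n^{\mathrm{poly}(1/\eps)}$, independently of $k$.
\end{theorem}

In the \emph{pseudometric-weighted} problem, every pair of distinct vertices has a label and a weight $\omega_{uv}\ge0$. The weights satisfy $\omega_{uw}\le\omega_{uv}+\omega_{vw}$, and we minimize the total weight of violated edges. A complete $k$-partite graph is the special case with weight $0$ inside the parts and weight $1$ between them. (This is not the weighted problem of~\cite{CMSY15}, in which each edge has a positive and a negative weight that sum to $1$.)

\begin{theorem}\label{thm:weighted}
For every fixed $\eps>0$, Pseudometric-Weighted Correlation Clustering has a deterministic polynomial-time $(12/7+\eps)$-approximation algorithm.
\end{theorem}

We also show where the method stops. Combining cluster sampling with pivoting, and charging each triple of vertices separately, cannot give a factor below $12/7$ even on bipartite graphs. Theorem~\ref{thm:weighted} meets this barrier. Theorem~\ref{thm:main} passes it by charging many triples together, and comes within $0.016$ of the limit of that argument. Table~\ref{tab} lists these bounds. We do not improve the factor $1.3865+\eps$ for unweighted complete graphs.

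\begin{table}[t]
\centering
\small
\begin{tabular}{|l||c|c|c|}
\hline
 & \textsc{Previous Factor} & \textsc{Our Factor} & \textsc{Limitation}\\
\hline
Bipartite & $11$~\cite{A04}, $4$~\cite{AALZ12}, $3$~\cite{CMSY15}, $2+\eps$~\cite{FLL26} & $5/3+\eps$, Thm~\ref{thm:main} & $1.651$, Thm~\ref{thm:lower}\\
\hline
$k$-partite & $3$~\cite{CMSY15}, $2+\eps$~\cite{FLL26} & $5/3+\eps$, Thm~\ref{thm:main} & $1.651$, Thm~\ref{thm:lower}\\
\hline
Pseudometric & $O(1)$~\cite{CG24}, $10/3$~\cite{FLL25}, $2+\eps$~\cite{FLL26} & $12/7+\eps$, Thm~\ref{thm:weighted} & $12/7$, Thm~\ref{thm:lower}\\
\hline
\end{tabular}
\caption{Approximation factors. The last column bounds the form of analysis used for that row; it is not a hardness result.}
\label{tab}
\end{table}

\subsection{Our Methodology}

We work in the framework of Cao et al.~\cite{CCL24}, which rounds the cluster LP in two ways and keeps the better outcome. The first way samples clusters from the LP solution. It loses a factor close to $2$ only on very short positive edges. The second way grows clusters around random pivots, as in~\cite{ACN08}. It must be very accurate on short positive edges, but it can afford a large constant factor elsewhere.

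Missing edges make the second task harder. In a complete graph, a pivot $u$ that pulls in a distant vertex $u'$ can charge part of the damage to the edge $uu'$. If $u$ and $u'$ lie in the same part, there is no such edge. We deal with this in two ways.

First, we use \emph{complementary thresholds}. The pivot draws a random number $\tau$. It takes vertices of its own part up to distance $1-\tau$, and it takes no positive neighbor beyond distance $\tau$. So it is generous towards one kind of vertex only when it is strict towards the other. For pseudometric weights, where there are no parts, the same idea gives clusters made of a ball and a separate annulus around the pivot.

Second, for each vertex $v$ and each part, we consider together all triples formed by $v$ and two vertices of that part. Some of these triples run a deficit, but their total is bounded below by a variance. Covariance constraints were introduced for complete graphs in~\cite{CCL24}, and Garc\'ia-Soriano and Schohn~\cite{GS26} turned them into an explicit sum of variances. We apply their device to the missing edges, one part at a time.

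The cluster LP solver of~\cite{FLL26} is randomized, so we also give a deterministic one. It follows the dual separation approach of~\cite{GS26}, which covers weights in a fixed positive range, and extends it to all pseudometrics. In particular, it allows weight zero.

\subsection{Other Related Work}

On complete graphs, the metric LP gave the factors $4$~\cite{CGW05}, $2.5$~\cite{ACN08} and $2.06$~\cite{CMSY15}. Stronger relaxations then gave $1.994+\eps$~\cite{CLN22}, $1.73+\eps$~\cite{CLLN23}, $1.485+\eps$~\cite{CCL24} and $1.3865+\eps$~\cite{GS26}. The integrality gap of the cluster LP is at least $4/3$~\cite{CCL24}. The first algorithms for the bipartite case are due to Amit~\cite{A04} and to Ailon, Avigdor-Elgrabli, Liberty and van Zuylen~\cite{AALZ12}. Charikar and Gao~\cite{CG24} gave the first constant factor for pseudometric weights, and Fan, Lee and Lee~\cite{FLL25} obtained $10/3$ from the metric LP.

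\subsection{Organization}

Section~\ref{sec:alg} presents the algorithm and reduces its analysis to inequalities about triples. Section~\ref{sec:choose} explains the choice of parameters, and Section~\ref{sec:lower} proves the limitations. Section~\ref{sec:weighted} treats pseudometric weights, and Section~\ref{sec:derand} removes the randomness from the rounding. Section~\ref{sec:kpart} verifies the inequalities for $k$-partite graphs. Appendix~\ref{app:lp} shows how to solve the LP.

\section{Approximation Algorithm}\label{sec:alg}

Let $E^+$ and $E^-$ be the sets of positive and negative edges, let $E=E^+\cup E^-$, and let $n=|V|$. Two vertices in the same part form a \emph{neutral} pair, and we regard $(u,u)$ as neutral too. To treat both problems at once we carry weights $\omega$, with $\omega_{uu}=0$. In the $k$-partite case they equal $1$ on edges and $0$ on neutral pairs. We write $r_+=\max(r,0)$.

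For $S\subseteq V$, let $\cost(S)$ be the weight of the negative edges inside $S$ plus half the weight of the positive edges leaving $S$. The cost of a clustering is the sum of the costs of its clusters. The cluster LP~\cite{CCL24} has a variable for every nonempty $S\subseteq V$:
\begin{equation}\label{lp}
\min\ LP(z)=\sum_S\cost(S)\,z_S\qquad\text{subject to}\qquad\sum_{S\ni v}z_S=1\ \text{ for all }v\in V,\qquad z\ge0.
\end{equation}
Its optimum $LP^*$ is at most the cost $OPT$ of the best clustering. Given a feasible $z$, define the \emph{length} of a pair by
\[
x_{uv}=1-\sum_{S\ni u,v}z_S=\frac12\sum_Sz_S\,\bigl|\I(u\in S)-\I(v\in S)\bigr|.
\]
Lengths lie in $[0,1]$ and obey the triangle inequality, and
\[
LP(z)=\sum_{uv\in E^+}\omega_{uv}x_{uv}+\sum_{uv\in E^-}\omega_{uv}(1-x_{uv}).
\]

Put $\theta=7/18$. The rounding algorithm for $k$-partite graphs is as follows.

\medskip\hrule\medskip
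\noindent\textbf{Input:} A labeled complete $k$-partite graph and a feasible solution $z$ of~\eqref{lp}, listed by its support.

\noindent\textbf{Output:} The cheaper of the clusterings built by the two procedures below.

\smallskip\noindent Each procedure starts with the active set $W=V$. While $W\ne\no$, it forms a cluster $C\subseteq W$ and deletes it from $W$.
\begin{itemize}
\item \textsc{Sample}: Among the sets that meet $W$, draw $S$ with probability proportional to $z_S$. Let $C=S\cap W$.
\item \textsc{Pivot}: Draw $u\in W$ uniformly and $\tau\in[\theta,\theta+\frac16]$ uniformly. Using an independent coin, set $\rho=\tau$ with probability $\frac17$ and $\rho=\theta$ otherwise. Let
\[
C=\{v\in W:\ uv\in E^+,\ x_{uv}<\rho\}\ \cup\ \{v\in W:\ uv\text{ is neutral},\ x_{uv}<1-\tau\}.
\]
\end{itemize}
\hrule\medskip

The pivot always belongs to its own cluster, and it never takes a negative neighbor. Theorem~\ref{thm:main} follows from the next two theorems.

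\begin{theorem}[See Sections~\ref{sec:derand} and~\ref{sec:kpart}]\label{thm:round}
On complete $k$-partite graphs, the algorithm returns a clustering of expected cost at most $\frac53LP(z)$. A clustering of cost at most $\frac53LP(z)$ can be found deterministically in time polynomial in $n$ and the size of $z$.
\end{theorem}

\begin{theorem}[See Appendix~\ref{app:lp}]\label{thm:lp}
For rational pseudometric weights and $\eps>0$, a feasible $z$ with $LP(z)\le(1+\eps)LP^*$ can be found deterministically. The running time is $n^{\mathrm{poly}(1/\eps)}$ times a polynomial in the input length.
\end{theorem}

\subsection{Analysis}

The accounting in this subsection is that of~\cite{CCL24}; we include the short proofs. Give each edge a \emph{budget} $\beta_{uv}\ge0$. A cluster $C\subseteq W$ \emph{settles} an edge inside $W$ if it contains at least one endpoint. It \emph{violates} a positive edge if it contains exactly one endpoint, and a negative edge if it contains both. Define
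\[
\gain_W(C)=\sum_{uv\text{ settled by }C}\omega_{uv}\bigl(\beta_{uv}-\I(C\text{ violates }uv)\bigr).
\]
During a run of either procedure, each edge is settled once. So if $ALG$ is the cost of the resulting clustering, then
\begin{equation}\label{eq:telescope}
\sum_{\text{steps}}\gain_W(C)=\sum_{uv\in E}\omega_{uv}\beta_{uv}-ALG.
\end{equation}
We say that a procedure \emph{meets} the budgets if $\Exp[\gain_W(C)]\ge0$ for every nonempty $W$. In that case~\eqref{eq:telescope} gives $\Exp[ALG]\le\sum\omega_{uv}\beta_{uv}$. Our budgets depend only on the sign and length of an edge.

\begin{lemma}\label{lem:sample}
\textsc{Sample} meets the budgets $\kappa^+(x)=\frac{2x}{1+x}$ and $\kappa^-(x)=\frac{1-x}{1+x}$. In particular, $OPT\le2LP^*$.
\end{lemma}
\begin{proof}
Fix an edge of length $x$ inside $W$. The sets containing both endpoints have total $z$-value $1-x$, and those containing exactly one have total $z$-value $2x$. Conditioned on being settled, the edge is therefore violated with probability equal to its budget. The last claim follows from $\kappa^+(x)\le2x$ and $\kappa^-(x)\le1-x$.
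\end{proof}

\begin{lemma}\label{lem:mix}
Suppose that, for some $K>0$, a second procedure meets the budgets
\begin{equation}\label{eq:budgets}
B^+(x)=\frac{Kx^2}{1+x},\qquad B^-(x)=\frac{K(1-x)(1+2x)}{2(1+x)}.
\end{equation}
Then the cheaper of its output and the output of \textsc{Sample} has expected cost at most $\alpha\,LP(z)$, where $\alpha=2K/(K+2)$.
\end{lemma}
\begin{proof}
Let $\lambda=K/(K+2)$. Then $\lambda\kappa^+(x)+(1-\lambda)B^+(x)=\alpha x$ and $\lambda\kappa^-(x)+(1-\lambda)B^-(x)=\alpha(1-x)$. The smaller of two costs is at most their average with weights $\lambda$ and $1-\lambda$.
\end{proof}

The values $K=10$ and $K=12$ give $\alpha=5/3$ and $\alpha=12/7$, respectively.

\subsection{Triple-Based Analysis}

For an edge $vw$ and a pivot $u$, which may be an endpoint, define the \emph{surplus}
\[
\sigma_u(vw)=\beta_{vw}\Pr[C\text{ settles }vw\mid\text{pivot }u]-\Pr[C\text{ violates }vw\mid\text{pivot }u].
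\]
It is the same for every $W$ that contains $u,v,w$, and
\begin{equation}\label{eq:sum}
|W|\cdot\Exp[\gain_W(C)]=\sum_{u\in W}\ \sum_{vw\in E:\ v,w\in W}\omega_{vw}\,\sigma_u(vw).
\end{equation}
For a fixed vertex $v$, the numbers $(z_S)_{S\ni v}$ form a probability distribution. We write $\Exp_v$, $\Cov_v$ and $\Var_v$ for moments under it. Let $X_u=\I(u\in S)$, so that $\Exp_v[X_u]=1-x_{uv}$.

\begin{lemma}\label{lem:triples}
In a complete $k$-partite graph, suppose that there are real numbers $g_{uv}$, one for each edge, such that
\begin{align}
\sigma_u(vw)+\sigma_v(uw)+\sigma_w(uv)&\ge0\tag{T}\label{T}\\
\intertext{for all $u,v,w$ in three different parts, and}
\sigma_u(u'v)+\sigma_{u'}(uv)&\ge g_{uv}\,g_{u'v}\Cov_v(X_u,X_{u'})\tag{N}\label{N}
\end{align}
for all $u,u'$ in one part (possibly $u=u'$) and $v$ in another. Then \textsc{Pivot} meets the budgets.
\end{lemma}
\begin{proof}
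The terms of~\eqref{eq:sum} in which $u,v,w$ lie in three different parts have a nonnegative sum by~\eqref{T}. In every other term, the pivot shares its part with exactly one endpoint of the edge. Group these terms by that part $P$ and by the other endpoint $v\notin P$. By~\eqref{N}, each group satisfies
\[
\sum_{u,u'\in P\cap W}\sigma_u(u'v)=\frac12\sum_{u,u'\in P\cap W}\bigl(\sigma_u(u'v)+\sigma_{u'}(uv)\bigr)\ge\frac12\Var_v\Bigl(\sum_{u\in P\cap W}g_{uv}X_u\Bigr)\ge0.\qedhere
\]
\end{proof}

As in~\cite{CMSY15}, we name triangles by their labels, with $\no$ for a neutral pair. Whenever we consider the left side of~\eqref{N}, we list labels and lengths in the order $uv,u'v,uu'$, and we write
\[
a=x_{uv},\qquad b=x_{u'v},\qquad c=x_{uu'},\qquad\Sigma=\sigma_u(u'v)+\sigma_{u'}(uv).
\]

\section{Choosing the Thresholds}\label{sec:choose}

This section is motivation, and no proof depends on it. Take $K=10$. Then $B^+(\theta)=49/45$, so a positive edge of length at least $\theta$ can pay for its own violation.

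Consider a $(+,-,\no)$-triangle with lengths $(a,1,1-a)$. The negative edge has no budget, so the pivot $u$ should avoid taking both $v$ and $u'$. The thresholds $\rho\le\tau$ and $1-\tau$ guarantee this. If the negative edge has length $1-y$ instead, both vertices are taken with probability at most $6y$, because $\tau$ has density $6$. For small $y$ its budget is about $7.5y$, which is enough.

Two other triangles determine the probability $p$ of setting $\rho=\tau$. A $(+,+,+)$-triangle with lengths $(\theta/2,\theta/2,\theta)$ needs $p\ge0.139\ldots$ A $(+,+,\no)$-triangle with lengths $(1-2\theta,\theta,1-\theta)$ has $\Sigma\ge0$ when $p\le0.149\ldots$ We take $p=1/7$.

A deficit remains on $(+,+,\no)$-triangles such as $(\frac13,\frac13,\frac23)$. There $X_u$ and $X_{u'}$ are negatively correlated, so large coefficients in~\eqref{N} help. The case $u=u'$ of~\eqref{N} restricts the coefficient of a positive edge of length $x<\theta$ by $g^2x(1-x)\le2B^+(x)$. We use the largest value that this allows.

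\section{Lower Bounds}\label{sec:lower}

Consider any pivot rule in which a vertex joins the pivot with a probability $p^+(x)$, $p^-(x)$ or $p^\circ(x)$ that depends only on the label and length of the pair. The decisions for different vertices may be correlated arbitrarily. An \emph{analysis with factor $\alpha$} consists of $\lambda\in[0,1]$ and nonnegative budget functions $B^\pm$, not necessarily of the form~\eqref{eq:budgets}, with two properties. First, for all $x\in[0,1]$,
\begin{equation}\label{eq:mix}
\lambda\kappa^+(x)+(1-\lambda)B^+(x)\le\alpha x,\qquad\lambda\kappa^-(x)+(1-\lambda)B^-(x)\le\alpha(1-x).
\end{equation}
Second, for every bipartite instance and every feasible $z$, condition~\eqref{N} holds with some coefficients $g_{uv}$.

\begin{theorem}\label{thm:lower}
Every such analysis has $\alpha\ge(30+8\sqrt5)/29>1.651$. If all coefficients $g_{uv}$ are zero, then $\alpha\ge12/7$.
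\end{theorem}
\begin{proof}
Dividing the first inequality of~\eqref{eq:mix} by $x$ and letting $x\to0$ gives $\lambda\le\alpha/2$. We may thus assume $\lambda<1$, and then $B^-(1)=0$. Let $a=1/3$ if all coefficients are zero, and $a=(3-\sqrt5)/2$ otherwise. We claim that $B^+(a)\ge1$.

Suppose not. For $u=u'$, condition~\eqref{N} implies $\sigma_u(uv)\ge0$. Hence $p^-(1)=0$ and $p^+(a)\ge1-B^+(a)>0$.

Take a $(+,-,\no)$-triangle with $z_{\{u,v\}}=z_{\{u'\}}=1-a$ and $z_{\{u,u'\}}=z_{\{v\}}=a$. Its lengths are $(a,1,1-a)$, and the covariance in~\eqref{N} is zero. We have $\sigma_u(u'v)\le0$ and $\sigma_{u'}(uv)=(B^+(a)-1)\,p^\circ(1-a)$. Therefore $p^\circ(1-a)=0$.

Now take a $(+,+,\no)$-triangle with
\[
z_{\{u,u',v\}}=z_{\{u\}}=z_{\{u'\}}=a,\qquad z_{\{u,v\}}=z_{\{u',v\}}=1-2a,\qquad z_{\{v\}}=3a-1.
\]
Its lengths are $(a,a,1-a)$, so $\Sigma=2(B^+(a)-1)\,p^+(a)<0$. The covariance is $a-(1-a)^2$, which vanishes at $a=(3-\sqrt5)/2$. In both settings the right side of~\eqref{N} is zero. This contradiction proves the claim.

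By the claim and~\eqref{eq:mix}, $\alpha a\ge1-\lambda\frac{1-a}{1+a}\ge1-\frac\alpha2\cdot\frac{1-a}{1+a}$. Hence $\alpha\ge\frac{2(1+a)}{1+a+2a^2}$, and the two values of $a$ give the two bounds.
\end{proof}

\section{Weighted Case}\label{sec:weighted}

Now let every pair of distinct vertices be an edge, with pseudometric weights $\omega$. We change \textsc{Pivot} as follows. Let
\[
F(t)=\min(6t-2,\ t)\qquad\text{for }t\in[\tfrac13,\tfrac12].
\]
Draw $\tau\in[\frac13,\frac12]$ with $\Pr[\tau<t]=F(t)$. Thus $\tau=\frac12$ with probability $\frac12$, and $\tau$ has density at most $6$ below $\frac12$. Whatever the label, a vertex at distance $x$ from the pivot joins the cluster on the event
\[
J_x=\bigl\{\,x<\tau\ \text{ or }\ \tfrac12\le x<1-\tau\,\bigr\}.
\]
The probability $P(x)$ of this event is
\begin{equation}\label{eq:P}
\begin{array}{c|ccccc}
x&[0,\frac13]&[\frac13,\frac25]&[\frac25,\frac35]&[\frac35,\frac23]&[\frac23,1]\\[2pt]\hline
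P(x)&1&3-6x&1-x&4-6x&0
\end{array}
\end{equation}
In particular, $P(x)\le6(\frac23-x)_+$.

\begin{theorem}\label{thm:wround}
This procedure meets the budgets~\eqref{eq:budgets} with $K=12$.
\end{theorem}

Together with Lemma~\ref{lem:mix}, Theorem~\ref{thm:lp} and the derandomization in Section~\ref{sec:derand}, this proves Theorem~\ref{thm:weighted}.

\begin{proof}
We first eliminate the weights, by a reduction used in~\cite{CG24,FLL25}. It suffices to show that $\Sigma=\sigma_u(u'v)+\sigma_{u'}(uv)\ge0$ for all $v$ and all $u,u'\ne v$. Indeed, the case $u=u'$ covers the terms of~\eqref{eq:sum} in which the pivot is an endpoint. For distinct $u,v,w$, put $m_v=\frac12(\omega_{uv}+\omega_{vw}-\omega_{uw})\ge0$, and define $m_u,m_w$ symmetrically. Then $\omega_{vw}=m_v+m_w$, and likewise for the other two edges. So the triple contributes to~\eqref{eq:sum} the amount
\[
m_u\bigl(\sigma_v(uw)+\sigma_w(uv)\bigr)+m_v\bigl(\sigma_u(vw)+\sigma_w(uv)\bigr)+m_w\bigl(\sigma_u(vw)+\sigma_v(uw)\bigr).
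\]

Write $B=B^+$. This function is increasing and convex, with $B(\frac13)=1$ and $B(\frac12)=2$. We use the bounds
\begin{equation}\label{eq:tangents}
B(x)\ge1+\tfrac{21}4(x-\tfrac13),\qquad B(x)\ge2+\tfrac{20}3(x-\tfrac12),\qquad B(x)\ge2x-\tfrac1{10}.
\end{equation}
The first two are tangents. The third is equivalent to $100x^2-19x+1\ge0$, whose discriminant is negative. Also $B^-(x)\ge6(1-x)$ for all $x$, and $B^-(x)\ge8(1-x)$ for $x\ge\frac12$.

The pivot $u$ settles $u'v$ on the event $J_a\cup J_c$, and the pivot $u'$ settles $uv$ on $J_b\cup J_c$. An edge with budget $\beta$ has surplus at least $\beta-1$ times the probability that it is settled. A negative edge has surplus at least $-P(c)$.

\medskip\noindent\textbf{Two negative edges.}
If $a,b\ge\frac23$, then $v$ joins neither pivot and nothing is violated. Otherwise one edge has budget at least $2$. Its surplus is at least $P(c)$, which covers the other edge.

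\medskip\noindent\textbf{$uv$ positive, $u'v$ negative.}
If $a\ge\frac12$, then $B(a)\ge2$ and the same argument applies. So let $a<\frac12$. If $b\le\frac23$, then $B^-(b)\ge2$ and $\sigma_u(u'v)\ge P(a)$. This suffices: for $a\ge\frac13$ we have $\sigma_{u'}(uv)\ge0$, and for $a<\frac13$ we have $P(a)=1$ and $\sigma_{u'}(uv)\ge-1$.

Let $b>\frac23$ and put $y=1-b$. Then $J_b$ is empty, $1-c\le a+y$, and
\[
\Sigma\ge8y\Pr[J_a\cup J_c]-\Pr[J_a\cap J_c]+(B(a)-1)P(c).
\]
\begin{enumerate}
\item Suppose $a=\frac13-d$ with $d>0$. The right side equals $8y-(2-B(a))P(c)$. If $P(c)>0$, then $P(c)\le6(\frac23-c)\le6(y-d)$. Since $1-B(a)\le\frac{21}4d$, we get $(2-B(a))P(c)\le6(y-d)+\frac{21}4d\le6y$.
\item Suppose $a\ge\frac13$ and $c\ge\frac12$. The last term is nonnegative, and $J_a\cap J_c=\{a<\tau<1-c\}$. If $a\ge1-c$, this event is empty. Otherwise it has probability at most $6y$, and $J_a\cup J_c$ is certain.
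\item Suppose $a\ge\frac13$ and $c<\frac12$. Then $y>\frac12-a$, so $8y+B(a)\ge2$ by~\eqref{eq:tangents}. Hence $\Sigma\ge(8y+B(a)-2)P(c)\ge0$.
\end{enumerate}

\noindent\textbf{Two positive edges.}
Assume $a\le b$. If $a\ge\frac13$, both budgets are at least $1$ and we are done.

If $b<\frac13$, then $c\le a+b<\frac23$, and by convexity
\[
\Sigma=B(a)+B(b)-2(1-P(c))\ge2\bigl(B(c/2)-1+P(c)\bigr).
\]
Here $B(c/2)=6c^2/(2+c)$. On the first four intervals of~\eqref{eq:P}, the quantity $6c^2-(2+c)(1-P(c))$ equals $6c^2$, $4-10c$, $c(5c-2)$ and $6-9c$, respectively. Each is nonnegative on its interval.

Finally, let $a<\frac13\le b$. Then
\begin{align*}
\Sigma&=B(b)-1+P(c)+\Pr[J_b\cap J_c]-(1-B(a))\Pr[J_b\cup J_c]\\
&\ge B(a)+B(b)-2+P(c)+\Pr[J_b\cap J_c].
\end{align*}
This is nonnegative if $b\ge\frac12$, because $B(b)\ge2$. It is nonnegative if $b,c<\frac12$, because both probabilities are at least $\Pr[\tau=\frac12]=\frac12$. It is nonnegative if $c\ge\frac35$, because $B(a)+B(b)-2\ge\frac{21}4(c-\frac23)$ and $P(c)=6(\frac23-c)_+$.

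There remains $b<\frac12\le c<\frac35$. Here $P(c)=1-c$ and $\Pr[J_b\cap J_c]\ge1-c-F(b)$. By~\eqref{eq:tangents}, $B(a)\ge2(c-b)-\frac1{10}$ and $B(b)\ge\frac{21}4b-\frac34$. Therefore $\Sigma\ge\frac{13}4b-\frac{17}{20}-F(b)$. This is positive, since $F(b)\le\frac9{20}(6b-2)+\frac{11}{20}b=\frac{13}4b-\frac9{10}$.
\end{proof}

\section{Derandomization}\label{sec:derand}

As in~\cite{ZW09,CMSY15}, we replace each random step by its best outcome.

\begin{theorem}\label{thm:derand}
Suppose that \textsc{Sample}, or either version of \textsc{Pivot}, meets given rational budgets $\beta$. Then a clustering of cost at most $\sum\omega_{uv}\beta_{uv}$ can be found deterministically in polynomial time.
\end{theorem}
\begin{proof}
Fix $W$. A step of \textsc{Sample} has at most one outcome for each set in the support of $z$. The outcome of a step of \textsc{Pivot} is determined by the pivot $u$, the coin (if there is one), and the position of $\tau$ among the numbers $x_{uv}$ and $1-x_{uv}$. So it has $O(n^2)$ outcomes, which we can list. All outcomes are nonempty. Their expected gain is nonnegative, so one of them has nonnegative gain. We choose such a cluster at every step and apply~\eqref{eq:telescope}.
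\end{proof}

Applied to both procedures in Lemma~\ref{lem:mix}, this gives cost at most $\alpha\,LP(z)$ with no randomness.

\section{\texorpdfstring{Analysis of the $k$-partite Case}{Analysis of the k-partite Case}}\label{sec:kpart}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Use the budgets~\eqref{eq:budgets} with $K=10$, and write $B=B^+$. Let
\[
g(x)=\sqrt{\frac{20x}{1-x^2}},\qquad g_{uv}=\begin{cases}g(x_{uv})&\text{if }uv\in E^+\text{ and }x_{uv}<\theta,\\0&\text{otherwise.}\end{cases}
\]
By Lemmas~\ref{lem:mix} and~\ref{lem:triples} and Theorem~\ref{thm:derand}, we only have to verify~\eqref{T} and~\eqref{N}.

We have $B'(x)=10(1-(1+x)^{-2})$ and $B''(x)=20(1+x)^{-3}$. So $B$ is increasing and convex, and
\begin{equation}\label{eq:Bfacts}
B(\theta)=\tfrac{49}{45},\qquad4<B'(\theta)<5,\qquad B''>7\text{ on }[0,\theta],\qquad B(x)\ge5x-1.
\end{equation}
The last bound is equivalent to $5x^2-4x+1\ge0$. The ratio $\frac{1+2x}{1+x}$ is at least $1$, and it is at least $\frac65$ for $x\ge\frac14$. Hence
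\begin{equation}\label{eq:Bminus}
B^-(x)\ge5(1-x),\qquad B^-(x)\ge\min\bigl(6(1-x),\,2\bigr).
\end{equation}
The law of $(\rho,\tau)$ does not depend on the pivot. We may therefore compute a sum of surpluses by fixing the same $(\rho,\tau)$ for all pivots and then averaging.

\medskip\noindent\textbf{Triangles with three edges.}
Fix $\rho$, and call an edge \emph{short} if it is positive and has length less than $\rho$. A pivot takes another vertex of the triangle exactly when the edge between them is short.

If no edge is short, or all three are, then no pivot violates the opposite edge. Suppose exactly one edge is short. It is not settled by the opposite pivot. The other two edges are cut by their opposite pivots, and each of them is either negative or has budget at least $B(\theta)>1$. In all these cases the total surplus is nonnegative.

Suppose exactly two edges are short, with lengths $a,b$, and the third has length $c$. Each short edge is cut by the opposite pivot, while the third edge lies inside the cluster of its opposite pivot. If the third edge is negative, then by~\eqref{eq:Bfacts} and~\eqref{eq:Bminus} the total surplus is
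\[
B(a)+B(b)+B^-(c)-3\ge5(a+b-c)\ge0.
\]
If it is positive, the total surplus is $H-2$, where $H=B(a)+B(b)+B(c)$.

So~\eqref{T} can fail only for a $(+,+,+)$-triangle with lengths $a\le b\le c$, where $c\ge\theta$ and $H<2$. Its total surplus is $H$ when $c<\rho$, and at least $H-2$ otherwise. The average is at least
\[
H-2\Pr[\rho\le c]\ge H-\tfrac{12}7-\tfrac{12}7(c-\theta).
\]
Since $a+b\ge c\ge\theta$, convexity gives
\[
H\ge2B(\theta/2)+B(\theta)+4(c-\theta)=\tfrac{245}{387}+\tfrac{49}{45}+4(c-\theta).
\]
As $\frac{245}{387}+\frac{49}{45}>1.72>\frac{12}7$, this proves~\eqref{T}.

\medskip
We turn to~\eqref{N}. Each of $u,u'$ takes the other on the event $Q=\{\tau<1-c\}$, whose probability is
\[
q=\min\bigl(1,\ 6(1-c-\theta)_+\bigr).
\]
This includes the case $u=u'$, where $c=0$ and $q=1$. The right side of~\eqref{N} is zero unless both edges are positive and shorter than $\theta$.

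\medskip\noindent\textbf{$(-,-,\no)$-Triangles.}
The vertex $v$ joins neither pivot. Nothing is violated, so $\Sigma\ge0$.

\medskip\noindent\textbf{$(+,-,\no)$-Triangles.}
Put $y=1-b$, so that $1-c\le a+y$. The pivot $u'$ never takes $v$, so $\sigma_{u'}(uv)=(B(a)-1)q$.

\smallskip\noindent 1. Suppose $a=\theta-d$ with $d>0$. The pivot $u$ always takes $v$, so $\Sigma=B^-(b)-(2-B(a))q$. We may assume $q>0$, and then $q\le6(y-d)$. Also $1-B(a)\le B(\theta)-B(a)\le5d$. Hence
\[
(2-B(a))q\le6(y-d)+5d\le6y.
\]
The left side is also at most $2$, so $\Sigma\ge0$ by~\eqref{eq:Bminus}.

\smallskip\noindent 2. Suppose $a\ge\theta$. Then $\sigma_{u'}(uv)\ge0$, and we show that $\sigma_u(u'v)\ge0$ for each outcome of the coin. If the coin sets $\rho=\theta$, then $u$ does not take $v$, and $u'v$ is not violated. If it sets $\rho=\tau$, then $u'v$ is violated exactly when $a<\tau<1-c$. This is impossible for $a\ge1-c$. For $a<1-c$, the edge is always settled, and it is violated with probability at most $\min(6y,1)\le B^-(b)$.

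\medskip\noindent\textbf{$(+,+,\no)$-Triangles.}
Assume $a\le b$. For fixed $(\rho,\tau)$, the two surpluses add up to
\begin{equation}\label{eq:rows}
\begin{cases}
B(a)+B(b)-2+2\cdot\I(Q)&\text{if }b<\rho,\\
B(b)-1+B(a)\,\I(Q)&\text{if }a<\rho\le b,\\
(B(a)+B(b)-2)\,\I(Q)&\text{if }\rho\le a.
\end{cases}
\end{equation}

\smallskip\noindent 1. Suppose $a\ge\theta$. All three expressions are nonnegative.

\smallskip\noindent 2. Suppose $a<\theta\le b$. Only the first two lines of~\eqref{eq:rows} occur. The first minus the second equals $1$ on $Q$ and $B(a)-1$ off $Q$. Dropping the term $B(a)q\ge0$, we get
\[
\Sigma\ge B(b)-1+\tfrac17\Bigl(\Pr[b<\tau<1-c]-(1-B(a))\Pr[\tau>\max(b,1-c)]\Bigr).
\]
If the last probability is zero, we are done. Otherwise $b$ and $1-c$ are both less than $\theta+\frac16$. Put $s=b-\theta\ge0$ and $r=(1-c-b)_+$. The first probability equals $6r$, and
\[
a\ge c-b\ge1-2b-r=\tfrac29-2s-r.
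\]
Since $B(\frac29)=\frac{40}{99}$ and $B'(\frac29)=\frac{400}{121}<4$, convexity gives $1-B(a)\le\frac{59}{99}+8s+4r$. It also gives $B(b)-1\ge\frac4{45}+4s$. Therefore
\[
\Sigma\ge\tfrac4{45}+4s+\tfrac17\bigl(2r-8s-\tfrac{59}{99}\bigr)\ge\tfrac4{45}-\tfrac{59}{693}>0.
\]

\smallskip\noindent 3. Suppose $b<\theta$. Now $\Sigma=B(a)+B(b)-2+2q$. Let $G=g(a)g(b)$, and note that $G\le g(\theta)^2=\frac{504}{55}<10$.

If $q=1$, we use Cauchy--Schwarz and the identity $g(x)^2x(1-x)=2B(x)$:
\[
G\Cov_v(X_u,X_{u'})\le G\sqrt{a(1-a)\,b(1-b)}=2\sqrt{B(a)B(b)}\le B(a)+B(b)=\Sigma.
\]

Let $q<1$, and put $t=\Exp_v[X_uX_{u'}]=\sum_{S\ni u,u',v}z_S$. Then $1-a-b\le t\le1-c$, so $q\ge6(t-\theta)_+$. The covariance equals $t-(1-a)(1-b)$. Thus it suffices to prove that
\begin{equation}\label{eq:Phi}
\Phi=B(a)+B(b)-2+12(t-\theta)_++g(a)g(b)\bigl((1-a)(1-b)-t\bigr)\ge0
\end{equation}
for all real $a,b\in[0,\theta]$ and $t\ge1-a-b$. As a function of $t$, the expression $\Phi$ is nonincreasing up to $\theta$ and increasing afterwards. So we may take $t=\max(\theta,1-a-b)$.

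First suppose that $a+b<1-\theta=\frac{11}{18}$. With $h(x)=xg(x)$, we have
\[
\Phi=B(a)+B(b)-2+12(\tfrac{11}{18}-a-b)+h(a)h(b).
\]
On $[0,\theta]$ we have $h'(x)=g(x)\bigl(\frac32+\frac{x^2}{1-x^2}\bigr)\le1.7\,g(x)$. So both partial derivatives of this expression are at most $5-12+1.7\cdot10\cdot\theta<0$. Increasing $a$ and $b$ within $[0,\theta]$ until $a+b=\frac{11}{18}$ therefore only decreases $\Phi$.

We may now assume that $a+b\ge\frac{11}{18}$ and $t=\theta$. From $(\theta-a)(\theta-b)\ge0$ we get $ab\ge\theta(a+b-\theta)\ge\frac7{81}$. Since $(1-a^2)(1-b^2)\le(1-ab)^2$,
\[
G\ge\frac{20\sqrt{ab}}{1-ab}\ge\frac{90\sqrt7}{37}>\frac{32}5.
\]
For a constant $\gamma$, define
\[
\Phi_\gamma(a,b)=B(a)+B(b)-2+\gamma\bigl((1-a)(1-b)-\theta\bigr).
\]
This is affine in $\gamma$, and $\Phi$ is its value at $\gamma=G\in[\frac{32}5,10]$. So it is enough to show that $\Phi_{10}$ and $\Phi_{32/5}$ are nonnegative on $[0,\theta]^2$.

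Both partial derivatives of $\Phi_{10}$ are at most $5-10(1-\theta)<0$. Hence
\[
\Phi_{10}(a,b)\ge\Phi_{10}(\theta,\theta)=\tfrac8{45}-\tfrac{25}{162}>0.
\]
The Hessian of $\Phi_{32/5}$ has diagonal entries greater than $7$ and off-diagonal entries $\frac{32}5$. The function is thus convex. It is also symmetric, so its minimum is attained at a point $a=b=\frac13+e$. The tangent bound $B(\frac13+e)\ge\frac56+\frac{35}8e$ gives
\[
\Phi_{32/5}\ge-\tfrac13+\tfrac{35}4e+\tfrac{32}5\bigl(\tfrac1{18}-\tfrac43e+e^2\bigr)=\tfrac1{45}+\tfrac{13}{60}e+\tfrac{32}5e^2.
\]
The last quadratic has negative discriminant, so it is positive. This proves~\eqref{eq:Phi} and completes the verification of~\eqref{N}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AALZ12} N.~Ailon, N.~Avigdor-Elgrabli, E.~Liberty, and A.~van Zuylen. Improved approximation algorithms for bipartite correlation clustering. \emph{SIAM J. Comput.}, 41(5), 2012.
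\bibitem{ACN08} N.~Ailon, M.~Charikar, and A.~Newman. Aggregating inconsistent information: ranking and clustering. \emph{J. ACM}, 55(5), 2008.
\bibitem{A04} N.~Amit. The bicluster graph editing problem. Master's thesis, Tel Aviv University, 2004.
\bibitem{AKK99} S.~Arora, D.~Karger, and M.~Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. \emph{J. Comput. Syst. Sci.}, 58(1), 1999.
\bibitem{BBC04} N.~Bansal, A.~Blum, and S.~Chawla. Correlation clustering. \emph{Machine Learning}, 56, 2004.
\bibitem{CCL24} N.~Cao, V.~Cohen-Addad, E.~Lee, S.~Li, A.~Newman, and L.~Vogl. Understanding the cluster LP for correlation clustering. In \emph{STOC}, 2024. Full version: arXiv:2404.17509.
\bibitem{CG24} M.~Charikar and R.~Gao. Improved approximations for ultrametric violation distance. In \emph{SODA}, 2024.
\bibitem{CGW05} M.~Charikar, V.~Guruswami, and A.~Wirth. Clustering with qualitative information. \emph{J. Comput. Syst. Sci.}, 71(3), 2005.
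\bibitem{CKKRS06} S.~Chawla, R.~Krauthgamer, R.~Kumar, Y.~Rabani, and D.~Sivakumar. On the hardness of approximating multicut and sparsest-cut. \emph{Computational Complexity}, 15(2), 2006.
\bibitem{CMSY15} S.~Chawla, K.~Makarychev, T.~Schramm, and G.~Yaroslavtsev. Near optimal LP rounding algorithm for correlation clustering on complete and complete $k$-partite graphs. In \emph{STOC}, 2015. arXiv:1412.0681.
\bibitem{CLLN23} V.~Cohen-Addad, E.~Lee, S.~Li, and A.~Newman. Handling correlated rounding error via preclustering: a 1.73-approximation for correlation clustering. In \emph{FOCS}, 2023.
\bibitem{CLN22} V.~Cohen-Addad, E.~Lee, and A.~Newman. Correlation clustering with Sherali--Adams. In \emph{FOCS}, 2022.
\bibitem{DEFI06} E.~Demaine, D.~Emanuel, A.~Fiat, and N.~Immorlica. Correlation clustering in general weighted graphs. \emph{Theor. Comput. Sci.}, 361, 2006.
\bibitem{FLL25} C.~Fan, D.~Lee, and E.~Lee. Improved approximation algorithms for chromatic and pseudometric-weighted correlation clustering. arXiv:2505.21939, 2025.
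\bibitem{FLL26} C.~Fan, D.~Lee, and E.~Lee. Pseudometric-weighted correlation clustering via spectral preclustering. arXiv:2609.17403, 2026.
\bibitem{FKK04} W.~Fernandez de la Vega, M.~Karpinski, and C.~Kenyon. Approximation schemes for metric bisection and partitioning. In \emph{SODA}, 2004.
\bibitem{GS26} D.~Garc\'ia-Soriano and A.~Schohn. Approximate dual separation for the cluster LP: a 1.387-approximation for correlation clustering. arXiv:2607.27829, 2026.
\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{KK82} N.~Karmarkar and R.~Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. In \emph{FOCS}, 1982.
\bibitem{ZW09} A.~van Zuylen and D.~Williamson. Deterministic pivoting algorithms for constrained ranking and clustering problems. \emph{Math. Oper. Res.}, 34(3), 2009.
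\end{thebibliography}

\appendix
\section{Solving the Cluster LP}\label{app:lp}

Here we prove Theorem~\ref{thm:lp}. Notation introduced in this appendix is local to it. We assume that $\eps\in(0,1]$ is rational. For a vector $q$ we write $q(S)=\sum_{v\in S}q_v$. The dual of~\eqref{lp} maximizes $q(V)$ over $q\in\mathbb R^V$, subject to $q(S)\le\cost(S)$ for all $S$.

\begin{lemma}\label{lem:oracle}
Given $q\in\mathbb Q^V$, one can deterministically either find a set $T$ with $q(T)>\cost(T)$, or conclude correctly that $q(S)\le(1+\eps)\cost(S)$ for all $S$. The running time is $n^{\mathrm{poly}(1/\eps)}$ times a polynomial in the input length.
\end{lemma}

The outline of the proof comes from~\cite{GS26}: test singletons, linearize when the hidden set has small cost, and otherwise solve a dense problem on a small universe. To handle pseudometrics, we measure sets by a distance-biased measure $\mu$ instead of by cardinality, and we find the universe by sampling from $\mu$. Such biased sampling was used for metric partitioning in~\cite{FKK04}.

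Let $A_{uv}=\omega_{uv}$ on positive edges, $A_{uv}=-\omega_{uv}$ on negative edges, and $A_{uv}=0$ otherwise. Put $\ell_v=\cost(\{v\})-q_v$ and $h_v(T)=\sum_{u\in T}A_{uv}$. We have $\cost(T)=\sum_{v\in T}\bigl(\cost(\{v\})-\frac12h_v(T)\bigr)$. Identifying $T$ with its indicator vector $\chi$, we get
\[
f(T):=\cost(T)-q(T)=\ell^\top\chi-\tfrac12\chi^\top A\chi.
\]
We are looking for a set with $f(T)<0$.

\subsection{Additive Approximation}

The next lemma uses the exhaustive sampling method of Arora, Karger and Karpinski~\cite{AKK99}.

\begin{lemma}\label{lem:dense}
Let $U\subseteq V$ and $\delta>0$. Suppose that $|A_{uv}|\le\mu_u\mu_v$ for given positive numbers $\mu_v$. By solving $(n+1)^{\lceil1/\delta^2\rceil}$ linear programs of polynomial size, one can find $T\subseteq U$ with $f(T)\le\min_{T'\subseteq U}f(T')+\delta\mu(U)^2$.
\end{lemma}
\begin{proof}
Assume $U\ne\no$, and restrict $A$ and all vectors to $U$. Let $\chi^*$ be the indicator of a minimizer. Draw $m=\lceil1/\delta^2\rceil$ independent vertices $u_i$ with probabilities $\mu_u/\mu(U)$, and put
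\[
y_v=\frac1m\sum_i\frac{\mu(U)}{\mu_{u_i}}\,\chi^*_{u_i}A_{u_iv}.
\]
Then $\Exp[y_v]=(A\chi^*)_v$ and $\Var(y_v)\le\mu(U)^2\mu_v^2/m$. So some outcome has $\|A\chi^*-y\|_1\le\delta\mu(U)^2$. Each summand of the vector $y$ is either zero or determined by $u_i$. Hence we can list at most $(n+1)^m$ candidates for $y$ without knowing $\chi^*$.

For each candidate, use linear programming to minimize
\[
f_y(\chi)=\ell^\top\chi-\tfrac12y^\top\chi+\tfrac12\|A\chi-y\|_1
\]
over $[0,1]^U$. On this cube, $f(\chi)\le f_y(\chi)\le f(\chi)+\|A\chi-y\|_1$. For the good candidate, the minimizer therefore satisfies $f(\chi)\le f(\chi^*)+\delta\mu(U)^2$. Since $A$ has zero diagonal, $f$ is affine in each coordinate. So we can round the coordinates one at a time without increasing $f$. We return the best set found.
\end{proof}

\subsection{Approximate Separation}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
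If some $\ell_v<0$, return $\{v\}$. So assume $\ell\ge0$. We generate a list of sets. If one of them has $f(T)<0$ we return it, and otherwise we report the second alternative. We must show that the list contains such a set whenever some $S$ has $q(S)>(1+\eps)\cost(S)$, that is, $f(S)<-\eps\cost(S)$.

Fix an inclusion-minimal such $S$. For every $v\in V$, let
\[
D_v=\sum_{u\in S}\omega_{uv},\qquad P_v=\sum_{u\in S}(A_{uv})_+=\tfrac12\bigl(D_v+h_v(S)\bigr).
\]
For $v\in S$, minimality gives $(1+\eps)\bigl(\cost(\{v\})-h_v(S)\bigr)<q_v\le\cost(\{v\})$. Hence $h_v(S)>\frac\eps2\cost(\{v\})\ge0$. This and the definition of $\cost$ yield
\begin{equation}\label{eq:S}
P_v>\tfrac12D_v\ \ (v\in S),\qquad\cost(S)\le\frac2\eps\sum_{v\in S}D_v,\qquad\sum_{v\notin S}P_v\le2\cost(S).
\end{equation}

\medskip\noindent\textbf{Normalization.}
Let $s=|S|$, and let $o\in V$ minimize $D_o$. Then $D_o>0$. Otherwise all weights inside $S$ would vanish by the triangle inequality, contradicting $h_v(S)>0$. The average $D_o/s$ lies between $\frac1n\max_{u\in S}\omega_{uo}$ and $\max_{u\in S}\omega_{uo}$. So some number $r=2^{-j}\omega_{uo}$, with $u\in V$ and an integer $0\le j\le\log_2n$, satisfies $D_o\le sr\le2D_o$. The algorithm tries all $O(n^3\log n)$ triples $(s,o,r)$ with $r>0$, and we analyze the correct one. Put
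\[
\mu_v=\frac{\omega_{vo}+r}{2sr}.
\]
Then $\mu(S)=(D_o+sr)/(2sr)\le1$, and $4s^2r\mu_u\mu_v\ge\omega_{uo}+\omega_{vo}\ge\omega_{uv}$. Summing the triangle inequality over $S$ gives $s\omega_{vo}\le D_v+D_o$. Hence $2s^2r\mu_v\le D_v+3D_o\le4D_v$.

Now divide $\omega$ and $q$ by $4s^2r$, leaving $\mu$ unchanged. In the new units, write $C=\cost(S)$. For all $u,v\in V$ we have
\begin{equation}\label{eq:norm}
\omega_{uv}\le\mu_u\mu_v,\qquad\mu(S)\le1,\qquad\mu_v/8\le D_v\le\mu_v,\qquad C\le2/\eps.
\end{equation}
We use the parameters
\[
\xi=\eps/256,\qquad\gamma=\xi^2/4,\qquad\eta=\eps\gamma/2,\qquad N=\lceil3072/\eta\rceil.
\]

\medskip\noindent\textbf{Finding a universe.}
Draw $u_1,\dots,u_N$ independently. Each equals $u\in S$ with probability $\mu_u$, and is a blank with the remaining probability. Let
\[
\widehat P_v=\frac1N\sum_i\frac{(A_{u_iv})_+}{\mu_{u_i}},\qquad U=\{v\in V:\ \widehat P_v\ge\mu_v/32\},
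\]
where blanks contribute zero. Each summand lies in $[0,\mu_v]$ and has mean $P_v$.

For $v\in S$ we have $P_v\ge\mu_v/16$, so Chebyshev's inequality gives $\Pr[v\notin U]\le1024/N$. For $v\notin S$, Markov's inequality gives $\Pr[v\in U]\le32P_v/\mu_v$. Thus $\Exp[\mu(S\setminus U)]\le\eta/3$, and $\Exp[\mu(U\setminus S)]\le64C$ by~\eqref{eq:S}. By Markov's inequality and a union bound, some outcome satisfies
\begin{equation}\label{eq:U}
\mu(S\setminus U)\le\eta,\qquad\mu(U\setminus S)\le192C.
\end{equation}

The algorithm tries all $(n+1)^N$ sequences of vertices and blanks. For each resulting $U$ it adds two sets to the list. The set $T_1$ is computed as in Lemma~\ref{lem:dense} with $\delta=\eta(\eps/385)^2$, and
\[
T_2=\{v\in V:\ \ell_v\le h_v(U)+2\xi\mu_v\}.
\]
This takes the stated time. Fix a universe $U$ that satisfies~\eqref{eq:U}.

\medskip\noindent\textbf{Case I: $C\ge\gamma$.}
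Since $\ell\ge0$, we have $f(S\cap U)\le f(S)+\mu(S\setminus U)\mu(S)\le f(S)+\eta$. Also $\mu(U)\le1+192C\le385/\eps$. Therefore
\[
f(T_1)\le f(S)+2\eta<-\eps\gamma+2\eta=0.
\]

\medskip\noindent\textbf{Case II: $C<\gamma$.}
Now $\mu(U\triangle S)\le193\gamma\le\xi$, so $|h_v(U)-h_v(S)|\le\xi\mu_v$ for every $v$. Let $I=T_2\setminus S$ and $R=S\setminus T_2$, and put $d_v=\ell_v-h_v(S)$. Then $d_v\le3\xi\mu_v$ on $I$, and $d_v>\xi\mu_v$ on $R$. Expanding $f$ around $S$ gives
\[
f(T_2)-f(S)=d(I)-d(R)-\sum_{\{u,v\}\subseteq I}A_{uv}-\sum_{\{u,v\}\subseteq R}A_{uv}+\sum_{u\in I,\,v\in R}A_{uv}.
\]

For $v\in I$ we have $h_v(S)\ge\ell_v-3\xi\mu_v\ge-3\xi\mu_v$. Hence $P_v\ge\frac12(\frac18-3\xi)\mu_v\ge\mu_v/32$. By~\eqref{eq:S}, this gives $\mu(I)\le64C\le\xi/2$.

The negative edges inside $R$ have total weight at most $C$, because $R\subseteq S$. Their weight is also at most $\mu(R)^2$. So it is at most $\sqrt C\,\mu(R)\le\frac\xi2\mu(R)$. Combining these bounds,
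\begin{align*}
f(T_2)-f(S)&\le3\xi\mu(I)-\xi\mu(R)+\mu(I)^2+\tfrac\xi2\mu(R)+\mu(I)\mu(R)\\
&\le4\xi\mu(I)\le256\,\xi C=\eps C.
\end{align*}
Since $f(S)<-\eps C$, we conclude that $f(T_2)<0$.
\end{proof}

\subsection{From Separation to Optimization}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
We use the standard argument for approximate separation~\cite{KK82}. It relies on the following property of the ellipsoid method~\cite{GLS88}. Consider a system of rational inequalities, each of polynomial encoding length. If every query point is answered with an inequality of the system that it violates, then the method stops after polynomially many queries, and the inequalities returned have no common solution.

Scale the weights to integers. If $OPT=0$, the connected components of the positive edges of nonzero weight form a clustering of cost zero, and we return it. Otherwise $LP^*\ge1/2$ by Lemma~\ref{lem:sample}.

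For $j=0,1,2,\dots$, let $\Lambda_j=\frac12(1+\eps)^j$. Run the ellipsoid method on the dual constraints together with $q(V)\ge\Lambda_j$, using Lemma~\ref{lem:oracle} to answer the queries. There are two outcomes.
\begin{itemize}
\item At some query with $q(V)\ge\Lambda_j$, no violated set is found. Then $q/(1+\eps)$ is dual feasible, so $\Lambda_j\le(1+\eps)LP^*$. We move on to $j+1$.
\item The method stops with an infeasible subsystem. Let $\mathcal F$ consist of the sets returned and all singletons. The LP~\eqref{lp} restricted to $\mathcal F$ is feasible, and by duality its optimum is less than $\Lambda_j$. We solve it and return the solution $z$.
\end{itemize}
Since $LP^*$ is at most the total weight, the second outcome occurs after polynomially many rounds. It cannot occur for $j=0$, because $LP^*\ge\Lambda_0$. So round $j-1$ had the first outcome, and
\[
LP(z)<(1+\eps)\Lambda_{j-1}\le(1+\eps)^2LP^*.
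\]
Replacing $\eps$ by $\eps/3$ completes the proof.
\end{proof}

\end{document}
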